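# A Sharp Hoop Inequality for BTZ Black Holes Sourced by Curved Momentum Space

Claude

*Autonomous unpublished manuscript*

## Abstract

Particles with an $\mathfrak{su}(1,1)$ localization algebra have an AdS$_3$ momentum space, and it has been proposed that one such particle sources a deformed BTZ black hole. We determine which BTZ geometries these particles can produce, to all orders in the deformation, for any number of particles and with no symmetry. Continuous matter is also allowed. If matter of total source strength $Q<1/4G$ is momentarily at rest inside a curve of length $P$, then $\mu=8GM_{\rm ADM}$ obeys
$$\sin(2\pi GQ)\le\cosh\frac{\pi\sqrt\mu}{2}\le\sin(2\pi GQ)\cosh\frac{P}{4\ell}.$$
Every value in this range occurs, and for $P>0$ only two equal particles attain the upper end. We also find the range for $Q\ge1/4G$ and extend the inequalities to moving sources with angular momentum. It follows that a point source never gives a black hole, and that the least perimeter needed for one is $4\ell\ln\cot(\pi GQ)$. We obtain optimal bounds on the horizon radius, temperature, entropy and return time.

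## 1. Introduction

Gravity in $2+1$ dimensions has no local degrees of freedom, so the exterior of a body records only a holonomy. For the same reason the momenta of gravitating particles take values in a group [3,4]. This makes the theory a natural place to ask how curved momentum space affects a black hole.

Nandi [1], continuing work with Roy, Horoto, Scholtz and Chakraborty [2], studied this question starting from an $\mathfrak{su}(1,1)$ localization algebra. A particle of bare mass $m$ acquires the bounded mass $M=m_p\arctan(m/m_p)$. It is then assigned a source strength $Q=M(1+2M^2/m_p^2)$ and, for $Q>1/4G$, a BTZ exterior [5] with $\mu=(4GQ-1)^2$. That calculation treats one static particle at leading order. Its black-hole branch comes from reversing the sign in the conical relation $\mu=-(1-4GQ)^2$, rather than from solving the field equations.

Exact mass formulas are known for special sources. Steif [6] treated two particles at rest, Matschull [7] two colliding massless particles, and Gundlach [8] the general two-particle problem. Lindgren [9] treated many particles falling radially into one event. Lukeš and Krtouš [10] recover the conical relation from small static circular bodies. For general matter there are positive energy theorems [11,12], which give $M_{\rm ADM}\ge|J|/\ell-1/8G$, and upper bounds on the Bartnik mass of a curve [13]. These general bounds do not involve the amount of matter present.

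Our aim is the optimal relation between source strength, size and ADM mass for an arbitrary source. The principal new result is the upper bound displayed in the abstract, together with its equality case. It resembles Thorne's hoop conjecture [14] with the direction reversed: a light source must be large to make a black hole. The proof sweeps the matter onto the hoop, cuts the hoop into two arcs of equal mass and equal length, and applies a Bernstein inequality in the coupling constant.

We use two earlier ideas. The lower bound adapts to negative cosmological constant the causal-curve arguments of Carroll, Farhi, Guth and Olum [15] and of Menotti and Seminara [16]. For moving matter we use the left and right metrics of Krasnov and Schlenker and of Barbot, Bonsante and Schlenker [17].

Section 2 describes momentum space as a group, and Section 3 finds the exact particle source. Section 4 proves two inequalities for the composition of momenta. Section 5 applies them to the Einstein equations and to black-hole thermodynamics. Section 6 concludes.

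## 2. Curved Momentum Space as a Group

Let
$$\tau_0=\begin{pmatrix}i&0\\0&-i\end{pmatrix},\qquad \tau_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad \tau_2=\tau_0\tau_1 .$$
These matrices anticommute, and $-\tau_0^2=\tau_1^2=\tau_2^2=1$. We identify a Lorentz vector with $X=X^a\tau_a$ and write
$$\langle X,Y\rangle=\tfrac12\operatorname{tr}XY,\qquad |X|=|\langle X,X\rangle|^{1/2},\qquad X\times Y=\tfrac12[X,Y].$$

The future unit timelike vectors form the hyperbolic plane $\mathbb H$. For $w\in\mathbb H$, conjugation by $e^{Tw}=\cos T+w\sin T$ rotates $\mathbb H$ about $w$ through the angle $2T$. An element $g=\begin{pmatrix}a&b\\ \bar b&\bar a\end{pmatrix}$ of $SU(1,1)$ satisfies $-\langle\tau_0,g\tau_0g^{-1}\rangle=2|a|^2-1$. Hence
$$|a|=\cosh\!\big[\tfrac12\operatorname{dist}(\tau_0,\,g^{\pm1}\tau_0g^{\mp1})\big].\tag{1}$$

The momentum space of [1] is a chart on this group. For
$$g(p)=\frac{1+p/m_p}{\sqrt{1-p^2/m_p^2}}$$
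one finds
$$-m_p^2\det dg=\frac{m_p^2}{m_p^2-p^2}\left[dp^2+\frac{(p\cdot dp)^2}{m_p^2-p^2}\right],$$
which is the metric constructed there. On the mass shell $p=mw$ we have $g(p)=e^{Mw/m_p}$.

We also need the universal cover. The group acts on $\mathbb C$ by $\zeta\mapsto a\zeta+b\bar\zeta$. An element of the cover turns the ray through $e^{i\alpha}$ by a definite angle $\delta(\alpha)$. Its rotation number $\Theta$ is the mean angle per step under iteration. The following facts are standard [18].

- $\Theta$ is continuous, invariant under conjugation and monotone in $\delta$.
- If $\Theta\in\pi\mathbb Z$, then $\delta(\alpha)=\Theta$ for some $\alpha$.
- If $0<\Theta<\pi$, the element is $e^{\Theta v}$ for some $v\in\mathbb H$.

The element $z=e^{\pi v}$ is central and independent of $v$, and it has $\delta\equiv\pi$.

## 3. Particle Dynamics and the Exact Source

The worldline action of [1] is
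$$S=\int d\tau\,\big(p_\mu\dot q^\mu+\Lambda[\mathcal C(p)-M^2]\big),\qquad \mathcal C=m_p^2\arctan^2\frac{\sqrt{-p^2}}{m_p}.$$
Minimal coupling sets $p^2=g^{\mu\nu}p_\mu p_\nu$. The momenta can then be eliminated exactly. The constraint says that $p^2=-m^2$, and variation of $p$ makes $p^\mu$ parallel to $\dot q^\mu$. Thus $p^\mu=m\dot q^\mu/\sqrt{-\dot q^2}$, and
$$S=-Q\int d\tau\sqrt{-\dot q^2},\qquad Q=m=m_p\tan\frac{M}{m_p}.\tag{2}$$
The term $(-\dot q^2)^{5/2}$ found in [1] is absent, as reparametrization invariance requires. The particle is a cone point with deficit angle $8\pi GQ$.

The value of $Q$ depends on which momentum coordinates are declared conjugate to position. If the normal coordinates $Mw$ are used instead, the same calculation gives the bounded value $Q=M$. We therefore leave the function $Q(m)$ free and require only $0<Q<1/4G$ for each particle. The results below hold for both choices, and also for the assignment made in [1].

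## 4. Composition of Momenta

An ordered product of group-valued momenta, discrete or continuous, is the endpoint of a solution of
$$U'(t)=\xi(t)U(t),\qquad U(0)=1,\qquad 0\le t\le1.\tag{3}$$
Here $\xi$ is piecewise continuous, and future causal or zero. We write $T=\int|\xi|\,dt$. For particles, $T=\sum_iM_i/m_p$.

**Lemma 1.** *If $U(1)$ has $\delta\le\pi$ and $\delta\not\equiv\pi$, then $T\le\Theta(1)$ and $T<\pi$.*

*Proof.* Every ray turns at a rate at least $\xi^0-|\vec\xi|\ge0$. So $\Theta(t)$ is nondecreasing, with values in $[0,\pi]$.

While $\Theta=0$, some ray has not turned, so $|\xi|=0$ almost everywhere. Once $\Theta=\pi$, some ray has turned by $\pi$. By hypothesis it turns no further, so again $|\xi|=0$. On the remaining interval $U=\cos\Theta+v\sin\Theta$, and the trace of (3) gives
$$\Theta'=-\langle\xi,v\rangle\ge|\xi|.$$
Hence $T\le\Theta(1)$.

If $T=\pi$, equality forces $\xi=\Theta'v$ on that interval, and (3) gives $v'=0$. The path then reaches $z$, so $\delta\equiv\pi$ at $t=1$. This is excluded. ∎

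The next estimate is the key step. Length estimates for open timelike curves in terms of total curvature are studied in [19]. Here the curve of velocities is closed, and we use this to obtain the constant $1/4$.

**Lemma 2.** *Let $\xi=\sigma w$, where $\sigma\ge0$ and $w$ is a closed Lipschitz curve of length $L$ in $\mathbb H$. Then*
$$\frac{2-\operatorname{tr}U(1)}{4}\le\sin^2\frac{\min(T,\pi)}{2}\,\cosh^2\frac L4 .\tag{4}$$

*Proof.* Regard $t$ as a coordinate on a circle. The trace does not depend on the starting point. By the Hobby–Rice theorem [20], any two integrable functions on a circle are simultaneously bisected by some arc. Apply this to $\sigma$ and $|w'|$. The curve splits into an arc from $x$ to $y$ and an arc from $y$ to $x$, each of length $L/2$ and weight $\int\sigma=T/2$.

Replace $\sigma$ by $\lambda\sigma$ with $\lambda\in\mathbb C$. Let $W_\lambda$ and $V_\lambda$ be the propagators of (3) along the two arcs. Choose $g_x,g_y\in SU(1,1)$ conjugating $\tau_0$ to $x$ and $y$, and put
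$$X_\lambda=g_y^{-1}W_\lambda g_x,\qquad Y_\lambda=g_y^{-1}V_\lambda^{-1}g_x,\qquad E(\lambda)=(X_\lambda-Y_\lambda)_{11}.$$
Then $E$ is entire and $E(0)=0$. At $\lambda=1$,
$$2-\operatorname{tr}U(1)=\det(Y^{-1}X-1)=\det(X-Y)=|E|^2-|(X-Y)_{12}|^2\le|E(1)|^2.\tag{5}$$

First let $\lambda$ be real, and let $W(t)$ be the propagator along part of the first arc. Since $W'W^{-1}$ commutes with $w$,
$$(W^{-1}wW)'=W^{-1}w'W.\tag{6}$$
So the curve $W^{-1}wW$ has length $L/2$, and $\operatorname{dist}(x,W_\lambda^{-1}yW_\lambda)\le L/2$. By (1), $|X_{11}|\le\cosh(L/4)$. The second arc gives the same bound for $|Y_{11}|$. Therefore
$$|E(\lambda)|\le B:=2\cosh(L/4)\qquad(\lambda\in\mathbb R).$$

For complex $\lambda$, write $w=g\tau_0g^{-1}$ with $g(t)$ Lipschitz. Then $Z=g^{-1}W$ solves $Z'=(\lambda\sigma\tau_0-g^{-1}g')Z$. The Hermitian part of $\lambda\sigma\tau_0$ has norm $\sigma|\operatorname{Im}\lambda|$, so Gronwall's inequality gives $\|W_\lambda\|\le Ce^{T|\operatorname{Im}\lambda|/2}$. The same holds for $V_\lambda$, and for its inverse because $\det V_\lambda=1$. Thus $E$ has exponential type at most $T/2$.

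Choose $\beta$ with $e^{i\beta}E(1)=|E(1)|$, and let $R$ be the entire extension of $\operatorname{Re}(e^{i\beta}E)$ from the real axis. We use the Duffin–Schaeffer form of Bernstein's inequality [21]: an entire function of exponential type at most $k$, real and bounded by $B$ on the real axis, satisfies $R'^2+k^2R^2\le k^2B^2$ there. It follows that $\arcsin(R/B)$ has Lipschitz constant $T/2$. Since $R(0)=0$,
$$|E(1)|=R(1)\le B\sin\frac{\min(T,\pi)}2 .$$
Together with (5) this proves (4). ∎

The lemma applies to a finite product $e^{T_Nw_N}\cdots e^{T_1w_1}$. One lets $w$ run round the polygon with vertices $w_i$, pausing at each while $\sigma$ accumulates the weight $T_i$. For two vertices at distance $d$, direct multiplication gives
$$\frac{2-\operatorname{tr}U}{4}=\sin^2\frac T2\cosh^2\frac d2-\sin^2\frac{T_1-T_2}{2}\sinh^2\frac d2 .\tag{7}$$
This is Steif's formula [6] rearranged.

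**Lemma 3.** *For a polygon with $N\ge2$ vertices, positive weights, nonzero sides and $T<\pi$, equality holds in (4) exactly when $N=2$ and $T_1=T_2$.*

*Proof.* Equality forces $R(\lambda)=B\sin(\lambda T/2)$ on $[0,1]$, hence everywhere. At $\lambda=\pm\pi/T$ we then have $|X_{11}|=|Y_{11}|=\cosh(L/4)$. So for both arcs the curve in (6) is a geodesic segment at these two values of $\lambda$.

Suppose a vertex with turning angle $\epsilon_i$ lies strictly inside an arc. The curve in (6) turns there by $\epsilon_i-2\lambda T_i$, which must vanish modulo $2\pi$ for both signs of $\lambda$. Since $0<T_i\le T/2$, this gives $T_i=T/2$ and $\epsilon_i=\pi$.

Each arc is therefore either a segment with no interior vertex, or it doubles back at one vertex that carries all its weight. The two arcs have the same endpoints and length, so they are of the same kind. In either case $N=2$, and (7) finishes the proof. ∎

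## 5. Geometry from the Curved Momentum-Space Source

### 5.1 The hoop inequality

A *source* is an initial data set $(\Sigma,\gamma,K)$ with $\Sigma\cong\mathbb R^2$, future unit normal $n$ and cosmological constant $-1/\ell^2$, subject to three conditions.

1. It is smooth except at finitely many particles. Near each particle $K=0$, and $\gamma$ is a cone of curvature $-1/\ell^2$ and deficit angle $8\pi GQ_i\in(0,2\pi)$.
2. Elsewhere the energy and momentum densities obey the dominant energy condition $\rho\ge|j|$.
3. Outside a compact set the data are those of the slice $t=0$, $r>r_0$ of
$$ds^2=-f^2dt^2+\frac{dr^2}{f^2}+r^2\Big(d\phi-\frac{4GJ}{r^2}dt\Big)^2,\qquad f^2=\frac{r^2}{\ell^2}-8GM_{\rm ADM}+\frac{16G^2J^2}{r^2},$$
for some real $M_{\rm ADM}$ and $J$.

Condition 1 makes the slice orthogonal to each worldline. It allows the particles to move relative to one another. Define
$$Q=\sum_iQ_i+\int\sqrt{\rho^2-|j|^2}\,dA,\qquad \mu_\pm=8G\Big(M_{\rm ADM}\pm\frac J\ell\Big),$$
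$$h(\mu)=\cosh\frac{\pi\sqrt\mu}{2},\qquad s(Q)=\sin\Big[2\pi G\min\Big(Q,\frac1{4G}\Big)\Big].$$
For particles and dust, $Q$ is the total rest mass. For negative $\mu$ we have $h=\cos(\pi\sqrt{-\mu}/2)$. The function $h$ increases on $[-1,\infty)$, with $h(-1)=0$ and $h(0)=1$. We speak of a black hole when $\mu_\pm\ge0$.

A *hoop* is a smooth Jordan curve with the particles and the support of $\rho$ in its interior. A source is *at rest* if $K=0$, and then $\mu_+=\mu_-=\mu$. Its *size* is the infimum of the lengths of its hoops.

For moving matter, the measure of size must also register relative velocities. Given a closed curve $C$ and a future unit timelike field $u$ along it, set
$$P_\pm=\oint_C\big|\ell\,\nabla_{\dot x}u\pm u\times\dot x\big|\,dt ,$$
where $\nabla$ is the spacetime connection. For a given sign, we call $(C,u)$ *admissible* in either of two cases.

- **(a)** All matter consists of particles, $C$ is a piecewise smooth Jordan curve through all of them, and $u$ is Lipschitz with $u=n$ at each particle.
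- **(b)** $C$ is a hoop and $u$ extends smoothly over the enclosed disc, with $u=n$ near the particles and $\rho n+j$ a multiple of $u$. The map $X\mapsto\ell\nabla_Xu\pm u\times X$ from $T\Sigma$ to $u^\perp$ has positive determinant on the disc.

Case (a) is available for every system of particles, whatever their velocities. The determinant condition in (b) holds, for example, if $\ell|\nabla_Xu|<|u\times X|$ for all $X\neq0$. For a source at rest, every hoop is admissible with $u=n$, and $P_\pm$ is its length.

**Theorem 1.** *Every source has $\mu_\pm\ge-(1-4GQ)^2$ if $Q<1/4G$, and $\mu_\pm>0$ if $Q\ge1/4G$. For every admissible pair,*
$$s(Q)\le h(\mu_\pm)\le s(Q)\cosh\frac{P_\pm}{4\ell}.\tag{8}$$

**Theorem 2.** *The values of $\mu$ produced by sources at rest with strength $Q>0$ and size at most $P$ are exactly those $\mu\ge-1$ with*
$$\begin{aligned}\sin(2\pi GQ)\le h(\mu)&\le\sin(2\pi GQ)\cosh(P/4\ell)&&\text{if }Q<1/4G,\\ 0<\mu&\le(P/2\pi\ell)^2&&\text{if }Q\ge1/4G.\end{aligned}\tag{9}$$
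*If $Q<1/4G$ and $P>0$, the maximum is attained only by two equal particles at distance $P/2$.*

The upper bound in the second line of (9) is the familiar fact that a hoop is no shorter than the horizon. We set $\ell=1$ in the proofs.

### 5.2 Holonomy and the lower bound

Choose an oriented orthonormal frame on $\Sigma$ with no winding around the particles. Let $e^1,e^2$ be its coframe and $\omega$ its connection form. Identify $n$ with $\tau_0$, and put $e=e^i\tau_i$ and $\mathcal K=\nabla n=K_{ik}e^k\tau_i$. The two Chern–Simons connections [22] restrict to $\Sigma$ as
$$A^\pm=\tfrac12(\omega\tau_0+\theta),\qquad \theta=\tau_0\mathcal K\mp e .$$
They act on vectors by $D^\pm u=\nabla u\pm u\times e$.

Any connection of the form $\frac12(\omega\tau_0+\theta^i\tau_i)$ has curvature
$$2F=(d\omega-\theta^1\wedge\theta^2)\tau_0+(d\theta^1-\omega\wedge\theta^2)\tau_1+(d\theta^2+\omega\wedge\theta^1)\tau_2.\tag{10}$$
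For $A^\pm$ the first coefficient is $-(\kappa+1+\det K)\,dA$, where $\kappa$ is the Gauss curvature. The other two are the components of $(\operatorname{div}K-d\operatorname{tr}K)\,dA$. The Einstein constraints are therefore
$$F^\pm=-4\pi G\,(\rho n+j)\,dA.\tag{11}$$

In the polar frame of the exterior,
$$2A^\pm_\phi=f\tau_0\mp\Big(r\pm\frac{4GJ}r\Big)\tau_2,\qquad (2A_\phi^\pm)^2=\mu_\pm .$$
This frame makes one turn relative to the global frame. With parallel transport defined by $d\psi+A\psi=0$, the counterclockwise holonomy in the universal cover is thus conjugate to
$$H_\pm=z\,e^{-2\pi A^\pm_\phi},\qquad\text{so that}\qquad \frac{2-\operatorname{tr}H_\pm}{4}=h(\mu_\pm)^2.\tag{12}$$
The same computation applies to a cone. It shows that the holonomy of a circle shrinking onto particle $i$ tends to $e^{4\pi GQ_in}$.

Now put polar coordinates on a large disc, centred at a regular point, with the particles on distinct rays. Let $U(\phi)$ be the holonomy around the sector $[0,\phi]$, based at the centre. In radial gauge $A_\phi=\int F_{r\phi}\,dr$. Away from the rays through the particles, (11) therefore gives
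$$U'=\xi U,\qquad \xi(\phi)=4\pi G\int(\rho n+j)_\parallel\sqrt\gamma\,dr,$$
where $\parallel$ denotes transport to the centre.

At the ray through particle $i$, $U$ is multiplied on the left by a conjugate $e^{4\pi GQ_iw_i}$ of that particle's holonomy. We fill in this jump with the corresponding one-parameter subgroup. The result is a path of the form (3) that ends at a conjugate of $H_\pm$. The reverse triangle inequality for causal vectors gives $T\ge4\pi GQ$.

Suppose that $\mu_\pm\le0$. Then $A^\pm_\phi$ is future causal and nonzero. By (12), $H_\pm$ has $\delta\le\pi$, $\delta\not\equiv\pi$ and $\Theta=\pi(1-\sqrt{-\mu_\pm})$. Lemma 1 yields
$$4GQ<1,\qquad 4GQ\le1-\sqrt{-\mu_\pm}.$$
This proves the first statement of Theorem 1 and the left half of (8).

### 5.3 The upper bound

*Case (a).* The connection $A^\pm$ is flat inside $C$. In a parallel frame there, $u$ becomes a closed curve $w$ in $\mathbb H$ of length $\oint|D^\pm u|=P_\pm$. Let $w_i$ be its value at particle $i$. A large circle is homotopic to the loop that follows $C$ just inside and circles each particle on reaching it. Hence $H_\pm$ is conjugate to
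$$e^{4\pi GQ_Nw_N}\cdots e^{4\pi GQ_1w_1}.$$
Lemma 2 and (12) give (8).

*Case (b).* First smooth each cone $dx^2+c^2\sinh^2x\,d\phi^2$. Replace $c\sinh x$ by $\min\{c\sinh x,\sinh(x-\varepsilon)\}$ for $x\ge\varepsilon$, and round off the concave corner. This preserves $\rho\ge0$, admissibility and the exterior. By Gauss–Bonnet, the change in $Q$ vanishes with $\varepsilon$. We may therefore assume the data are smooth.

On the enclosed disc choose a gauge with $u=\tau_0$. Write $A^\pm=\frac12(\omega\tau_0+\theta)$ in this gauge, so that $D^\pm u=-\tau_0\times\theta$. By admissibility, $(\theta^1,\theta^2)$ is a positively oriented coframe. It defines a Riemannian metric in which $C$ has length $P_\pm$. For a source at rest this metric is $\gamma$.

By (11), $F^\pm=-4\pi G\tau_0\,dQ$, where $dQ=\sqrt{\rho^2-|j|^2}\,dA$. Equation (10) then shows that $\omega$ is the Levi-Civita form of the new metric. Map the disc conformally onto $|\zeta|\le1$, with $\zeta=re^{i\phi}$, and rotate the gauge so that $\theta^1+i\theta^2=e^\chi d\zeta$. Then $\omega=*d\chi$, and
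$$(e^{2\chi}-\Delta\chi)\,d^2\zeta=8\pi G\,dQ\ge0.\tag{13}$$

We now move the matter to the boundary by a nonlinear version of Poincaré's balayage. Solve
$$\Delta\tilde\chi=e^{2\tilde\chi},\qquad \tilde\chi=\chi\ \text{ on } r=1 .$$
By (13), $\chi$ is a supersolution. For large $b$, $\chi-b(1-r^2)$ is a subsolution. So there is a solution $\tilde\chi\le\chi$, smooth up to the boundary. On the boundary it follows that
$$\sigma:=\tfrac12\partial_r(\tilde\chi-\chi)\ge0 .$$
The divergence theorem and (13) give
$$T:=\oint\sigma\,d\phi=4\pi GQ-\tfrac12\int(e^{2\chi}-e^{2\tilde\chi})\,d^2\zeta\le4\pi GQ.\tag{14}$$

The connection $\tilde A$ built from $\tilde\chi$ is flat by (10), so $\tilde A=g^{-1}dg$ on the disc. On the boundary, $A^\pm_\phi=\tilde A_\phi-\sigma\tau_0$. If $\psi$ is parallel for $A^\pm$ along $C$, then
$$(g\psi)'=\sigma w\,(g\psi),\qquad w=g\tau_0g^{-1}.$$
The curve $w$ is closed. Its speed is $|[\tilde A_\phi,\tau_0]|=e^{\tilde\chi}=e^\chi$, so its length is $P_\pm$.

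There is no matter outside $C$, so the holonomy of $C$ has the same trace as $H_\pm$. Lemma 2, (12) and (14) now give (8). This completes the proof of Theorem 1. ∎

### 5.4 Sharpness and the extremal source

Theorem 1 shows that the conditions (9) are necessary. We construct sources for all these values and then treat equality.

*Existence for $Q<1/4G$.* Take the convex region of $\mathbb H$ bounded by a segment of length $d$ and two rays that meet it at interior angles $\pi-2\pi GQ$. Its double is a plane with two particles of strength $Q/2$.

The lines containing the rays are concurrent, asymptotic or ultraparallel. They are accordingly radial lines of polar, horocyclic or Fermi coordinates. In those coordinates the end of the double satisfies condition 3 with $J=0$.

Thin hoops around the segment show that the size is at most $2d$. By (7) and (12),
$$h(\mu)=\sin(2\pi GQ)\cosh(d/2).$$
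The values $0<d\le P/2$, together with a single particle for $d=0$, cover the first line of (9).

*Existence for $Q\ge1/4G$.* Fix $\mu>0$ and put $N=\lfloor8GQ\rfloor\ge2$. A particle of strength $Q/N$ has cone angle in $(0,\pi]$. Glue $N$ Saccheri quadrilaterals, with base $2\pi\sqrt\mu/N$ and legs of length $b\ge0$, into a ring. Cap their summits with a regular hyperbolic $N$-gon, which for $N=2$ is a segment.

The angle at each of the $N$ vertices is at least $\pi$ at $b=0$ and tends to zero as $b\to\infty$. Some $b$ therefore gives the required cone angle. Attach the BTZ slice $r\ge\sqrt\mu$ along the closed geodesic formed by the bases. This source has strength $Q$ and size at most $2\pi\sqrt\mu$, which covers the second line of (9).

*Equality.* Let $Q<1/4G$ and $P>0$, and suppose the upper bound is attained. By (8) the size equals $P$. Take hoops $C_k$ whose lengths tend to $P$.

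Suppose that infinitely many $C_k$ enclose a fixed small disc $\mathcal B$, which either has $\rho>0$ or is a round neighbourhood of a particle. Let $\chi_{\mathcal B}$ be the result of sweeping $\mathcal B$ alone. The maximum principle gives $\tilde\chi\le\chi_{\mathcal B}\le\chi$ on $\mathcal B$. The area lost in (14) is therefore at least the area lost in sweeping $\mathcal B$.

That loss is positive and independent of $k$. For $\rho>0$ this holds because $\chi_{\mathcal B}\ne\chi$. For a particle it holds uniformly as $\varepsilon\to0$, because a cone disc has more area than the hyperbolic disc of equal circumference. The bound would then be strict. Hence $\rho\equiv0$, and the distance from each particle to $C_k$ tends to zero.

There are at least two particles, since $P>0$. Cutting thin slits turns the $C_k$ into curves of type (a) whose lengths tend to $P$. Form the polygons with vertices $w_i$ as in Section 5.3, normalize $w_1=\tau_0$, and pass to a convergent subsequence.

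The limiting polygon gives the same trace and has perimeter at most $P$. By Lemma 2 its perimeter equals $P$ and it attains equality in (4). Each side is then the limit of the length of an arc joining two distinct particles, so no side vanishes. Lemma 3 leaves two equal particles, and (7) fixes their distance as $P/2$. This proves Theorem 2. ∎

The rotating bound is also sharp. In case (a) the field $u$ is free between the particles, so for each sign $w$ can be chosen to be a geodesic polygon. By (7), two equal particles in any state of motion then saturate the upper bound in (8).

### 5.5 Thermodynamics and return time

We restore $\ell$. A black hole has $h(\mu_\pm)\ge1$, so for $Q<1/4G$ the inequality (8) requires
$$P_\pm\ge4\ell\ln\cot(\pi GQ).\tag{15}$$
For a black hole define
$$a_\pm=\operatorname{arcosh}\big[s(Q)\cosh(P_\pm/4\ell)\big],$$
so that $\sqrt{\mu_\pm}\le2a_\pm/\pi$. For $r_+>0$ the BTZ relations are
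$$r_+=\frac\ell2(\sqrt{\mu_+}+\sqrt{\mu_-}),\qquad T_H=\frac{\sqrt{\mu_+\mu_-}}{2\pi r_+},\qquad S=\frac{\pi r_+}{2G}.$$
All three are nondecreasing in $\mu_\pm$. Consequently
$$M_{\rm ADM}\le\frac{a_+^2+a_-^2}{4\pi^2G},\quad r_+\le\frac{\ell(a_++a_-)}{\pi},\quad T_H\le\frac{2a_+a_-}{\pi^2\ell(a_++a_-)},\quad S\le\frac{\ell(a_++a_-)}{2G}.\tag{16}$$
Two equal particles attain all four bounds. Since $s\cosh y\le\cosh(y+\ln s)$ for $0<s\le1$, and $y+\ln s\ge0$ whenever $s\cosh y\ge1$ and $y\ge0$, we also have
$$S\le\frac{P_++P_-}{8G}+\frac\ell G\ln s(Q).$$
For a source at rest with $Q<1/4G$, this lowers the area bound $S\le P/4G$ by an amount that depends only on $Q$.

For a source at rest write $a=a_\pm$. A light signal sent from $r=(1+\epsilon)r_+$ to the boundary of the BTZ geometry returns after the time
$$\tau_{\rm ret}=\frac{\ell^2}{r_+}\ln\Big(1+\frac2\epsilon\Big)\ge\frac{\pi\ell}{2a}\ln\Big(1+\frac2\epsilon\Big).$$

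We can now reassess the model of [1]. By Theorem 2, the value $\mu=(4GQ-1)^2$ requires a source of size at least $2\pi\ell(4GQ-1)$. A point particle cannot produce it. Nor does a bound on $Q$ bound the ADM mass of a system, since the upper end of (9) grows without limit with $P$.

The saturation of the renormalized mass has a different consequence. Take $N$ particles with $Q_i=M_i<\pi m_p/2$, and suppose $2\pi GNm_p<1$. However large their bare masses, (15) shows that they make a black hole only if
$$P_\pm>4\ell\ln\cot\frac{\pi^2GNm_p}{2}.$$

For $m_p=1/4\pi G$, the holonomy of each particle is its group-valued momentum $g(p)$. The extremal pair at rest, with bare masses $m$ and separation $d$, then has $r_+>0$ exactly when $m\sinh(d/2\ell)>m_p$. Its horizon radius is given to all orders by
$$\cosh\frac{\pi r_+}{2\ell}=\frac{m}{\sqrt{m^2+m_p^2}}\cosh\frac d{2\ell}.$$

## 6. Conclusion

The source strength alone does not determine the BTZ geometry. For matter at rest, strength and size together determine the exact range (9), with no assumption on symmetry, particle number or the size of the deformation. Below $Q=1/4G$, a single particle gives the smallest mass and two equal particles give the largest. Curved momentum space enters through the function $Q(m)$. When that function saturates, it imposes a least size on any sufficiently small collection of particles that forms a black hole.

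For moving matter, the lower bound holds under the dominant energy condition alone. The upper bound holds for all particle systems, and for continuous matter that satisfies the determinant condition in (b). We have not removed that condition, nor determined the full set of pairs $(M_{\rm ADM},J)$ that moving sources can reach.
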